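# The golden ratio is the limit of efficient bisection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem solved by `git bisect`: find the faulty commit in a history of $n$ commits with as few tests as possible. When each commit has at most two parents, the best known approximation ratio is $1/\log_2\varphi\approx1.44$, where $\varphi$ is the golden ratio. We prove that improving this ratio in polynomial time is equivalent to computing exactly optimal strategies in polynomial time. It is therefore impossible unless FPT = W[2]. We find the exact threshold for every bound $d$ on the number of parents, together with an algorithm attaining it. We also bound the average cost of `git bisect` itself. On every feature-branch graph it is at most $\log_2 n+12$.

## 1. Introduction

Courtiel and Pépin [CP] count and sample the commit graphs of the feature-branch workflow. Their stated aim is an average-case analysis of version-control algorithms. They also ask for algorithms with provable guarantees, and for a treatment of richer workflows. We address these questions for regression search.

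A *history* $D$ is a directed acyclic graph on $n$ vertices (*commits*) with a unique sink (the *head*). Arcs go from parent to child. The history is *$d$-ary* if every commit has at most $d$ parents, and *binary* if it is 2-ary. Write $\operatorname{anc}(v)$ for the set of ancestors of $v$, including $v$.

One unknown commit, the *target*, is faulty. A query to a commit $v$ returns *bad* if the target lies in $\operatorname{anc}(v)$, and *good* otherwise. As in [CDL], any commit may be queried. Let $\mathrm{OPT}(D)$ be the least worst-case number of queries needed to identify the target. Logarithms are in base 2, so $\mathrm{OPT}(D)\ge\log n$. An algorithm has *ratio* $\alpha$ if it uses at most $(\alpha+o(1))\,\mathrm{OPT}(D)$ queries as $n\to\infty$.

### Previous results

Computing OPT is NP-hard in general [CDKL] and takes linear time on trees [MOW].

For binary histories, Courtiel, Dorbec and Lecoq [CDL] proved that `git bisect` has ratio $1/\log(3/2)\approx1.71$. They introduced *golden bisect*, which has ratio $1/\log\varphi$. They asked whether the binary problem is NP-complete, and proved this for a "confined" variant.

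For $d$-ary histories, the worst-case number of queries is $\Theta(d\log n/\log d)$ [TLL, LMNT]. For trees, the leading constant was known to lie between $d/\log(d+1)$ and $d/(\log(d+2)-1)$ [BF, EKS].

To my knowledge, the exact constant was unknown for every $d\ge3$, and no hardness result was known for the problem itself at any fixed $d$.

### New results

For $d\ge2$, put
$$\mu_d=\frac{d+1+\sqrt{(d+1)^2-4}}{2},\qquad \rho_d=\frac{d}{\log\mu_d}.$$
Thus $\rho_2=1/\log\varphi\approx1.440$, $\rho_3\approx1.579$ and $\rho_4\approx1.770$. In general $1<\rho_d<d$.

**Theorem 1.** Fix $d\ge2$. A polynomial-time algorithm finds the target in every $d$-ary history with at most $\rho_d\log n+2d$ queries. Infinitely many $d$-ary trees require at least $\rho_d\log n-2d$ queries.

The case $d=2$ is due to [CDL].

Our main result starts from the *decision tree problem*. Its input is a set $\mathcal X$ of objects, a table $\mathcal A$ of tests $\mathcal X\to\{0,1\}$, and an integer $\kappa$. It asks whether some decision tree of depth at most $\kappa$ identifies every object.

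**Theorem 2.** Fix $d\ge2$ and $\varepsilon>0$. In time $\operatorname{poly}(|\mathcal X|,|\mathcal A|,2^\kappa)$, one can transform a decision tree instance into a $d$-ary history $D$ such that:

- if the answer is yes, then $\mathrm{OPT}(D)\le(1+\varepsilon)\log n$;
- if the answer is no, then $\mathrm{OPT}(D)\ge(\rho_d-\varepsilon)\log n$.

The size $n$ can be made larger than any prescribed constant.

Exact regression search at bounded in-degree is itself a decision tree problem with $\kappa=O(\log n)$. So Theorem 2 turns an error of one query into the largest gap that Theorem 1 permits.

**Corollary 3.** The following statements are equivalent.

- (a) For some $d\ge2$, a polynomial-time algorithm has ratio less than $\rho_d$ on $d$-ary histories.
- (b) For every $d$, optimal strategies for $d$-ary histories are computable in polynomial time.
- (c) The decision tree problem is solvable in time $\operatorname{poly}(|\mathcal X|,|\mathcal A|,2^\kappa)$.

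Each of them implies FPT = W[2]. On the other hand, for fixed $d$, OPT is computable in time $n^{O(\log n)}$.

The equivalence is unconditional. It shows that golden bisect has the best possible ratio unless the whole problem is easy. The corollary also answers the question of [CDL] under standard assumptions. The binary problem is not in P unless FPT = W[2], and it is not NP-hard unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$.

Our last result shows that the barrier disappears on histories that follow a workflow. A history has *$s$ strata* if its commits are partitioned into directed paths (*branches*) with these properties:

- The branches are the nodes of a rooted tree with $s$ levels, and the head lies on the root branch, at the top.
- Each commit has at most one parent besides its predecessor on its branch. This extra parent lies on an adjacent branch of the tree.

A *pull* is a commit, not first on its branch, that has a parent on the branch above. The Git graphs of [CP] have at most two strata and no pulls. Our definition also covers the three extensions proposed there: more strata, repeated merges and pull merges.

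Define
$$\omega(v)=|\operatorname{anc}(v)|-\max_{p\text{ parent of }v}|\operatorname{anc}(p)|,$$
with $\omega(v)=1$ if $v$ has no parent.

**Theorem 4.** On every binary history, with a uniformly random target, `git bisect` uses on average at most
$$\log n+\frac6n\sum_v\omega(v)$$
queries. With $s$ strata and at most $r$ pulls per branch, this is at most $\log n+6(r+1)s$. With $s$ strata and any number of pulls, $\mathrm{OPT}(D)\le\log n+2s$.

In particular, under any distribution on the Git graphs of size $n$, the average cost of `git bisect` lies between $\log n$ and $\log n+12$.

## 2. The algorithm

Fix $d$ and drop it from the subscripts. Put $\lambda=\mu^{1/d}$ and $\beta=1-1/\mu$. Then
$$\log_\lambda n=\rho\log n,\qquad \mu=d+\beta,\qquad \beta\mu=d-1+\beta.$$
Put $\sigma=\lambda\beta$ if $d\ne3$, and $\sigma=(1+\beta)/\lambda\approx1.1166$ if $d=3$.

### 2.1 Numerical facts

We use the following inequalities:
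$$\lambda\le1+1/\lambda,\qquad \lambda(1+\beta)\le2+\beta,\qquad\sigma\le\lambda\beta\qquad(d\ge2),\tag{1}$$
$$\lambda^2\le1+1/\beta,\qquad\lambda(d-2+1/\beta)\ge\mu\qquad(d\ge4).\tag{2}$$
For $d=2$, all three relations in (1) are equalities. For $3\le d\le6$, the inequalities follow from this table and $\beta=\mu-d$.

| $d$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| $\mu$ | 3.7321 | 4.7913 | 5.8284 | 6.8541 |
| $\lambda$ | 1.5511 | 1.4795 | 1.4227 | 1.3782 |

For $d\ge7$ we have
$$\left(\tfrac{d+1}{d-1}\right)^d\le(4/3)^7<\mu<d+1<2^{d/2}.$$
Hence $\frac{d+1}{d-1}<\lambda<\sqrt2$, which gives (1) and (2).

For $d=3$ we also use
$$2\sigma+\lambda>\mu,\qquad \theta:=\frac{2\sigma}{\lambda^2}+\frac1\lambda\approx1.5729>\lambda,\qquad \sigma+\theta\approx2.6895>\lambda(1+\beta)\approx2.6866.\tag{3}$$

Call a pair of reals $(x,c)$ *critical* if $x>1$, $c>\lambda$, and at least one of the following holds:

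- (I) $x+c>2+\beta$;
- (II) $x>\sigma$ and $x+c>\lambda(1+\beta)$.

Increasing $x$ preserves criticality.

**Lemma 5.** Every critical pair satisfies:

- (a) $x+c>\lambda(1+\beta)$;
- (b) $(i-1)x+c>\beta\lambda^{i+1}$ for $2\le i\le d-1$, unless $d=3$ and (I) fails;
- (c) $(j-1)x+c>\lambda^j$ for $1\le j\le d$, provided $d\ge3$.

*Proof.* Part (a) follows from (1). In (b) and (c), the left side is linear in the index and the right side is convex. So it suffices to check the endpoints.

Take $i=d-1$ in (b). Under (I), the left side exceeds $d-1+\beta=\beta\mu$. Under (II) with $d\ge4$, it exceeds $(d-2)\lambda\beta+\lambda$, which is at least $\beta\mu$ by (2). For $i=2$ and $d\ge4$, use (a) and (2).

In (c), the case $j=1$ holds by definition. For $j=d$, add $x>1$ to (b) at $i=d-1$ and use $\beta\mu+1=\mu$. In the exceptional case of (b), use $2\sigma+\lambda>\mu$ instead. ∎

### 2.2 An invariant

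The algorithm queries only commits that are still candidates. Its set of candidates, or *state*, therefore has the form
$$C=\operatorname{anc}(z)\setminus\bigcup_i\operatorname{anc}(z_i).$$
A state contains every directed path between two of its elements. Write $C_v=C\cap\operatorname{anc}(v)$ and $w(C)=|C|-1$. The function $w$ is superadditive on disjoint sets.

For an integer $h$, call $C$ *dangerous at level $h$* if both conditions below hold:

- $w(C)>\lambda^h$;
- for every $v\in C$ with $w(C_v)>\lambda^{h-1}$, the pair $\lambda^{1-h}\,(w(C_v),w(C))$ is critical.

Otherwise $C$ is *safe* at level $h$. By (I), a state that is safe at level $h$ has $w(C)\le2\lambda^{h-1}$.

A *move* is an adaptive sequence of between 1 and $d$ queries. We allow void queries, which are counted but not performed.

**Lemma 6.** If $C$ is safe at level $h+1$, one can find in polynomial time a move such that each outcome, if reached after $j$ queries, is safe at level $h+1-j$.

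*Proof.* If $w(C)\le\lambda^h$, a void query suffices. Otherwise choose $v\in C$ such that $X=C_v$ is as small as possible subject to $w(X)>\lambda^h$. Put $x=w(X)/\lambda^h$ and $c=w(C)/\lambda^h$.

Order the parents $p_1,p_2,\dots$ of $v$ in $C$ greedily, each time maximizing the size of
$$X_i=C_{p_i}\setminus(C_{p_1}\cup\dots\cup C_{p_{i-1}}).$$
Pad with empty sets, and treat the query $p_i$ as void when $X_i$ is empty. Then
$$X=\{v\}\sqcup X_1\sqcup\dots\sqcup X_d,\qquad |X_1|\ge\dots\ge|X_d|.$$
Put $Q_i=C\setminus\bigcup_{l<i}X_l$ and $R_i=X\setminus\bigcup_{l<i}X_l$. Consider the following $2d$ moves.

- $M_j$, for $1\le j\le d$: query $p_1,\dots,p_j$, stopping at a bad answer. The outcomes are $X_l$ at level $h+1-l$ for $l\le j$, and $Q_{j+1}$ at level $h+1-j$.
- $M'_i$, for $0\le i\le d-1$: query $v$, and if it is bad, query $p_1,\dots,p_i$, stopping at a bad answer. The outcomes are $C\setminus X$ at level $h$, $X_l$ at level $h-l$ for $l\le i$, and $R_{i+1}$ at level $h-i$.

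Safety can be checked in polynomial time, so it suffices to show that one of these moves works. Suppose that each has a dangerous outcome. We show that $(x,c)$ is critical. By the minimality of $X$, this makes $C$ dangerous at level $h+1$, a contradiction.

If $w(C\setminus X)>\lambda^h$, then $c>2$ and $(x,c)$ is critical by (I). So assume $w(C\setminus X)\le\lambda^h$. The failure of $M'_0$ then shows that $X$ is dangerous at level $h$.

**Case 1: $y:=w(X_1)/\lambda^h>1/\lambda$.** Minimality of $X$ gives $y\le1$. The failure of $M_1$ then gives $w(Q_2)>\lambda^h$, so $c>1+y>\lambda$ by (1).

Since $X$ is dangerous at level $h$, the pair $(\lambda y,\lambda x)$ is critical. Lemma 5(a) gives $x+y>1+\beta$. Hence $x+c>2+\beta$, which is (I).

**Case 2: $w(X_1)\le\lambda^{h-1}$.** We first bound $x$ from below.

Suppose that $w(X_i)\le\lambda^{h-i}$ for all $i\le d-1$. The failure of $M'_{d-1}$ gives $|X_d|=w(R_d)>\lambda^{h+1-d}$. Since $w(X)=\sum_l|X_l|$, we get $x>d\lambda/\mu>\lambda\beta$.

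Otherwise, take the least $i$ with $w(X_i)>\lambda^{h-i}$. Then $2\le i\le d-1$. The failure of $M'_{i-1}$ shows that $R_i$ is dangerous at level $h+1-i$. Its vertex $p_i$ gives the critical pair $(x',c')=\lambda^{i-h}(w(X_i),w(R_i))$, and
$$x\ge((i-1)x'+c')\lambda^{-i}.$$
By Lemma 5(b) we again have $x>\lambda\beta$, except possibly when $d=3$, $i=2$ and $(x',c')$ satisfies (II).

In this exceptional case, $x>\lambda(1+\beta)/\lambda^2=\sigma$ and $w(X_1)\ge w(X_2)>\sigma\lambda^{h-2}$. The failure of $M_2$ gives $w(Q_3)>\lambda^{h-1}$. Thus $c>\theta$, and $(x,c)$ is critical by (3).

We may now assume $x>\lambda\beta$. It remains to prove $c>\lambda$, since (II) then holds.

Suppose that $w(X_j)\le\lambda^{h+1-j}$ for all $j\le d$. The failure of $M_d$ gives
$$w(C)-w(X)=w(Q_{d+1})>\lambda^{h+1-d}.$$
Hence $c>\lambda\beta+\lambda/\mu=\lambda$.

Otherwise, take the least $j$ with $w(X_j)>\lambda^{h+1-j}$. Then $3\le j\le d$. The failure of $M_{j-1}$ shows that $Q_j$ is dangerous at level $h+2-j$. Lemma 5(c), applied to its vertex $p_j$, gives
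$$w(C)\ge(j-1)w(X_j)+w(Q_j)>\lambda^j\lambda^{h+1-j}=\lambda^{h+1}.\qquad∎$$

**Upper bound in Theorem 1.** The initial state is safe at level $h_0=\lceil\rho\log n\rceil$. Apply Lemma 6 until one candidate remains. A safe state with at least two candidates has $1\le2\lambda^{h-1}$, so its level is at least $1-\rho$. The last move therefore starts after at most $h_0-1+\rho$ queries. The total is at most $\rho\log n+\rho+d\le\rho\log n+2d$. ∎

## 3. Extremal trees

Write $[T_1,\dots,T_r]$ for the tree obtained from disjoint trees $T_1,\dots,T_r$ by adding a new head whose parents are their heads. Let $A_0=B_0$ be a single vertex, and put
$$B_{i+1}=[\underbrace{A_i,\dots,A_i}_{d-1},B_i],\qquad A_{i+1}=[A_i,B_{i+1}].$$
For $d=2$ these are Fibonacci trees.

The numbers of leaves (sources) of $A_i$ and $B_i$ evolve by the matrix $\begin{pmatrix}d&1\\d-1&1\end{pmatrix}$. It has the eigenvector $(1,\beta)$ with eigenvalue $\mu$. Since $1/2<\beta<1$, the tree $A_i$ has between $\mu^i$ and $2\mu^i$ leaves.

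Let $\tau(T)$ be the number of queries needed when the target is known to be a leaf. Say that $T$ *contains* $T'$ if $T'$ results from restricting $T$ to some of its leaves and suppressing vertices with one parent. In that case $\tau(T)\ge\tau(T')$. Note that $A_i$ contains $B_i$, and $B_{i+1}$ contains $A_i$.

**Lemma 7.** We have $\tau(A_i)\ge di$ and $\tau([A_i,B_i])\ge di+1$.

*Proof.* The case $i=0$ is clear. Assume the claim for $i$. Let $F_j=[A_i,\dots,A_i,B_i]$, with $j$ copies of $A_i$, and let $F_0=B_i$. Put $G_j=[A_i,F_j]$. Then $F_1=G_0=[A_i,B_i]$. A query to the overall head is useless, so we ignore it.

In $F_j$, a query lies in one of the $j+1$ constituent trees. The answer good leaves a tree containing $F_{j-1}$. Hence $\tau(F_j)\ge di+j$ for $j\ge1$.

In $G_j$ with $j\ge1$, answer bad at the head of $F_j$ and good elsewhere. What remains contains $F_j$ or $G_{j-1}$. By induction on $j$, we get $\tau(G_j)\ge di+j+1$. Since $G_{d-1}=A_{i+1}$, the first inequality follows.

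Finally consider $[A_{i+1},B_{i+1}]=[[A_i,B_{i+1}],B_{i+1}]$. Answer bad at the head of $A_{i+1}$ and good elsewhere. At least two of the three trees $A_i,B_{i+1},B_{i+1}$ remain intact, so what remains contains $A_{i+1}$. This gives the second inequality. ∎

The tree $A_i$ has $n<4\mu^i$ vertices. Hence $\mathrm{OPT}(A_i)\ge di\ge\rho(\log n-2)$, which completes the proof of Theorem 1.

## 4. Gap amplification

We next turn a decision tree instance into a search game with an arbitrarily large constant gap. A searcher with extra queries could try several plays of the original game and combine the answers. To prevent this, the adversary gives a different name to each play.

Consider an instance $(\mathcal X,\mathcal A,\kappa)$, and add the constant test $\mathbf 0$ to $\mathcal A$. Let $k$ be the least integer exceeding $\kappa$, $\log|\mathcal X|$, $\log|\mathcal A|$ and a sufficiently large constant.

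**Lemma 8.** Fix an integer $g\ge1$. In time $2^{O(k)}$, one can construct an integer $t=\Theta(k)$, a nonempty set $U$, and two indexed families of subsets of $U$, called *probes* and *keys*. The size of $U$ and the total number of probes and keys are at most $2^t$. A query asks whether a hidden element $u\in U$ lies in a given probe or key. The following hold.

- **(Y)** For a yes-instance, some adaptive procedure obtains, for every $u\in U$, a positive answer from a key within $t$ queries.
- **(N)** For a no-instance, an adversary can answer any $gt$ queries, answering no to every key, so that some $u\in U$ agrees with all the answers.

*Proof.* Let $b\ge28g$ be a large constant, to be chosen later. Put
$$t=7bk,\qquad K=7gk,\qquad Q=gt=bK,\qquad N=5bk,\qquad m=\kappa+k\le2k.$$
Let $\mathcal A_i=\mathcal A$ for $i\le\kappa$, and $\mathcal A_i=\{\mathbf0\}$ for $\kappa<i\le m$.

Elements of $[N]=\{1,\dots,N\}$ are called *names*. A *request* is a triple $(i,p,a)$ with $i\in[m]$, $p\in[N]$ and $a\in\mathcal A_i$. An *arrow* of this request is a tuple $(i,p,a,j)$ with $j\in[N]$. It represents the statement that in round $i$, the play named $p$ applies test $a$, receives the answer $j\bmod2$, and takes the new name $j$.

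**A separating family.** We need a family $\mathcal F$ of sets of arrows with the following property. For any disjoint sets $E^+,E^-$ of arrows with $|E^+|\le2K$ and $|E^-|\le Q$, some $F\in\mathcal F$ contains $E^+$ and avoids $E^-$. Such families are well known (see [FLPS]), and the following construction suffices.

Encode the arrows as 0/1 polynomials of degree $O(k)$. Evaluate at a point of a sufficiently large prime field of size $\operatorname{poly}(k)$, and then apply a universal hash function [CW] into $[4Q]$. This gives $\operatorname{poly}(k)$ maps, and two distinct arrows collide under at most a fraction $1/(2Q)$ of them.

By averaging, one of these maps separates at least half of $E^+$ from all of $E^-$. Repeat with the remaining elements of $E^+$. We may therefore take $\mathcal F$ to consist of all unions
$$\bigcup_{0\le\nu\le\log(2K)}f_\nu^{-1}(Z_\nu),$$
where each $f_\nu$ is one of the maps, $Z_\nu\subseteq[4Q]$ and $|Z_\nu|\le2K/2^\nu$. Then
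$$\log|\mathcal F|\le O_{g,b}(\log^2k)+\sum_{\nu\ge0}\frac{2K}{2^\nu}\log(2eb\,2^\nu),$$
which is $O_g(k\log b)$ for large $k$.

**Construction.** An element $u\in U$ consists of the following data.

1. Sets $P_0=\{1\}$ and $P_1,\dots,P_m\subseteq[N]$ such that, with $\max\emptyset=0$,
$$\sum_{i\ge1}|P_i|\le2K,\qquad\sum_{i\ge1}\max P_i\le N,\qquad|P_m|\le14g.$$
2. For each $z\in P_m$, a *record*. This is a sequence $(p_0,\dots,p_m)$ with $p_i\in P_i$ and $p_m=z$, together with two distinct objects $x,y\in\mathcal X$.
3. A set $F\in\mathcal F$ and a *colour* in $[b]$.

An arrow $(i,p,a,j)$ is *valid for $u$* if:

- it lies in $F$, and $p\in P_{i-1}$ and $j\in P_i$;
- every record with $p_i=j$ satisfies $p_{i-1}=p$ and $a(x)=a(y)=j\bmod2$.

There is one probe for each arrow, consisting of the $u$ for which that arrow is valid. There is one key for each request $(i,p,a)$ and each colour. It consists of the $u$ of that colour for which $p\in P_{i-1}$ and the request has no valid arrow.

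**Size.** List the successive gaps within $P_1$, then within $P_2$, and so on, starting each set from 0. The partial sums of this list form a subset of $[N]$ of size at most $2K$. This subset and the numbers $|P_i|$ determine the sets $P_i$. So item 1 has at most $(eN/2K)^{2K}2^{2K+m}$ choices.

Each of the at most $14g$ records has at most $2^{2K+2k}$ choices. Thus $\log|U|=O_g(k\log b)$, which is at most $t=7bk$ once $b$ is large enough.

There are at most $mN2^k(N+b)\le2^t$ probes and keys. The whole construction takes time $2^{O(k)}$.

**Proof of (Y).** Fix a decision tree of depth at most $\kappa$, and start with $p=1$. In round $i=1,\dots,m$, let $a$ be the next test of the tree, or $\mathbf0$ if the tree has finished.

Query the $b$ keys of $(i,p,a)$, and stop if one answers yes. Otherwise the request has a valid arrow, because $p\in P_{i-1}$. Query the probes $(i,p,a,j)$ for $j=1,2,\dots$ until one answers yes. Give the answer $j\bmod2$ to the decision tree, and set $p=j$.

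This takes at most $bm+\sum_{i\ge1}\max P_i\le t$ queries. Suppose that all $m$ rounds finish with no positive key. The final name lies in $P_m$ and has a record. By validity and backward induction, this record lists exactly the names visited, and both of its objects agree with every answer. The decision tree then fails to distinguish these two objects, a contradiction.

**Proof of (N).** Since no tree of depth $\kappa$ exists, there is a rule for answering any $\kappa$ successive tests so that at least two objects remain consistent. Extend it by answering 0 in the rounds after $\kappa$.

For each round, the adversary marks some names as *live* or *dead*. Marks are permanent. Initially the only mark is that name 1 is live in round 0. Each live name in round $i$ carries a sequence of $i$ tests.

To *settle* a request $(i,p,a)$, the adversary does the following. Each request is settled at most once.

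- If $p$ is not live in round $i-1$, mark it dead there.
- Otherwise, append $a$ to the sequence carried by $p$, and let $\xi$ be the rule's answer to this last test. Choose the least positive $j\equiv\xi\pmod2$ such that $j$ is unmarked in round $i$ and the probe $(i,p,a,j)$ has not yet been answered. Make $j$ live in round $i$, with predecessor $p$ and the extended sequence. Call this arrow *chosen*.

The adversary settles a request on receiving the $b$-th query to its probes, just before answering. It answers yes to the probes of chosen arrows and no to everything else. An arrow that has been answered no is never chosen later.

During $Q$ queries, at most $K$ requests are settled. Afterwards, choose a colour that occurred in at most $Q/b=K$ key queries, and settle the requests of those queries too. There are at most $2K$ settlements in all.

We now build $u$ with this colour. Let $P_i$ be the set of live names in round $i$, and let $r_i$ be the number of marked names there. Then $\sum_{i\ge1}r_i\le2K$.

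When a request is settled, fewer than $b$ of its probes have been answered. Hence $\max P_i\le2(b+r_i)$, and
$$\sum_{i\ge1}\max P_i\le2bm+4K\le4bk+28gk\le N.$$
In particular, every chosen name lies in $[N]$.

After round $\kappa$ only one test is available, so plays no longer branch. Distinct names in $P_m$ therefore have disjoint chains of predecessors in the last $k$ rounds. Thus $|P_m|\le2K/k=14g$.

For each $z\in P_m$, take as its record its chain of predecessors, together with two objects consistent with the rule's answers along that chain. Take $F\in\mathcal F$ containing the chosen arrows and avoiding those answered no.

Every chosen arrow is valid for $u$, and no arrow answered no is valid. So $u$ agrees with all answers to probes. Keys of other colours do not contain $u$. For a queried key of the selected colour, its request $(i,p,a)$ has been settled. Either $p$ is dead, so that $p\notin P_{i-1}$, or the request has a valid arrow. In both cases the key does not contain $u$. ∎

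## 5. Proof of Theorem 2 and Corollary 3

We combine the game with the trees of Section 3. A positive key will give access to a fast binary search. Without one, the searcher must work through an extremal tree.

### 5.1 The construction

Let $g$ be a large constant multiple of $d$. Apply Lemma 8 and discard empty probes and keys. Let $T=A_{gt/d}$, let $Y$ be its set of leaves, and put $\Lambda=gt/\rho$. Then $2^\Lambda\le|Y|\le2^{\Lambda+1}$. By Lemma 7, an adversary can answer $gt-1$ queries on $T$ while keeping at least two leaves consistent.

Following [CDL], a *comb* over vertices $z_1,\dots,z_r$ is a new path $c_1\to\dots\to c_r$ together with the arcs $z_i\to c_i$. If the target is an ancestor of some $z_i$, then binary search on the path finds the least such $i$ in $\lceil\log r\rceil$ queries.

Build a $d$-ary history $H$ as follows. Its sources, called *terminals*, are the elements of $Z=U\times Y$.

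1. For $S=U$, and for each probe $S$, add a copy of $T$ in which each leaf $y$ is the end of a comb over $S\times\{y\}$. Call its head $r_S$.
2. For each key $S$, add a comb over $S\times Y$, and call its end $r_S$.
3. Add a comb over all the vertices $r_S$, starting with the vertex $r_U$ from step 1. Its end is the head of $H$.

We have $|H|\le7\cdot2^t|Z|$, so
$$\Lambda\le\log|Z|\le\log|H|\le\Lambda+3t.$$
For every vertex of $H$, the set of terminals among its ancestors has one of three forms:

- (i) $S\times Y_v$, where $S$ is a probe or $U$, and $Y_v$ is the set of leaves among the ancestors of a vertex $v$ of $T$;
- (ii) a subset of $U\times\{y\}$ for some leaf $y$;
- (iii) a subset of $S\times Y$ for some key $S$.

The vertices of the last comb have form (i), with the set $U\times Y$.

Let $D_0$ be a single vertex. Obtain $D_{q+1}$ from $H$ by identifying each terminal with the head of its own copy of $D_q$. Output $D=D_g$. This history is $d$-ary, and $|Z|^g\le n\le|H|^g$. Hence
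$$g\Lambda\le\log n\le g(\Lambda+3t).\tag{4}$$
The construction takes time $2^{O(k)}$, as required. Increasing the constant in the definition of $k$ makes $n$ as large as desired.

### 5.2 No-instances

We first describe an adversary on $H$. It runs the adversary of (N) and the adversary for $T$ side by side.

- For a query of form (i), submit $S$ to the first and $v$ to the second. Answer bad exactly when both answers are positive. The answer for $S=U$ is always positive.
- For form (ii), submit the leaf $y$ to the tree adversary. It answers good, since it keeps two leaves. Answer good.
- For form (iii), submit the key $S$ to the first adversary, which answers no. Answer good.

After $gt-1$ queries, at least two terminals $(u,y)$ and $(u,y')$ remain consistent.

On $D_{q+1}$, treat a query inside the copy attached to a terminal as a query to that terminal. It receives the answer good. So after $gt-1$ queries, the search is unfinished and some entire copy of $D_q$ is still consistent. Queries outside that copy cannot distinguish its vertices. Therefore
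$$\mathrm{OPT}(D_{q+1})\ge gt-1+\mathrm{OPT}(D_q).$$
By (4),
$$\frac{\mathrm{OPT}(D)}{\log n}\ge\frac{gt-1}{\Lambda+3t}=\rho-O_d(1/g).$$

### 5.3 Yes-instances

On $D_{q+1}$, run the procedure of (Y) for at most $t$ steps, querying $r_S$ in place of $S$. If a key answers positively, perform binary search on its comb, and then query the terminal found. This costs at most $t+\lceil\log|Z|\rceil+1\le\Lambda+5t$ queries.

If the target lies in the copy attached to a terminal, this process finds that terminal and the final answer is bad. Conversely, a final bad answer proves that the target lies in the attached copy, and we recurse into it.

In every other case, the target is a non-terminal vertex of the current copy of $H$. We then finish by applying Theorem 1 to $H$. This happens at most once, so
$$\frac{\mathrm{OPT}(D)}{\log n}\le\frac{g(\Lambda+5t)+\rho(\Lambda+3t)+2d}{g\Lambda}=1+O_d(1/g).$$
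Taking $g$ large proves Theorem 2. ∎

The theorem also holds for histories with a single initial commit. Adding a common parent to all sources changes OPT by at most one.

### 5.4 Proof of Corollary 3

**(a) implies (c).** Suppose that the algorithm has ratio $\alpha<\rho_d$. Apply Theorem 2 with $\varepsilon$ so small that $\alpha(1+\varepsilon)<\rho_d-\varepsilon$, and with $n$ large. Simulate the algorithm on all $n$ targets. Its largest query count distinguishes the two cases.

**(c) implies (b).** A set of candidates, together with the available queries, is a decision tree instance. Its optimal depth is $O_d(\log n)$ by Theorem 1, so (c) computes this depth in polynomial time. Choose a query that splits the set and minimizes the larger depth of the two parts, and recurse. The resulting strategy is optimal and has $n$ leaves.

**(b) implies (a).** This holds because $\rho_d>1$.

**(c) implies FPT = W[2].** We use a standard type of reduction from Set Cover (compare [LN]). Give the elements of the ground set $V$ distinct labels of $\ell=\lceil\log|V|\rceil$ bits. The objects are $V\cup\{o_0,\dots,o_\ell\}$. The tests are the indicators of:

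- each given set $S$;
- for each $S$ and $j\le\ell$, the set of elements of $S$ whose $j$-th bit is 1;
- the singletons $\{o_1\},\dots,\{o_\ell\}$.

If $\kappa$ sets cover $V$, test them first. Then $\ell$ further tests identify the object. Conversely, the path that identifies $o_0$ must use all $\ell$ singletons, and its other tests must cover $V$. So depth $\kappa+\ell$ is achievable exactly when a cover of size at most $\kappa$ exists.

By (c), Set Cover is then solvable in time $2^{O(\kappa)}$ times a polynomial in the input size. It is W[2]-complete with parameter $\kappa$ [DF], so FPT = W[2].

Finally, exhaustive game search to depth $O_d(\log n)$ computes OPT in time $n^{O_d(\log n)}$. The same observation is made in [EKS] for a different query model. ∎

## 6. Proof of Theorem 4

### 6.1 The general average-case bound

In a state $C$, `git bisect` queries a vertex $v\in C$ minimizing the imbalance $\bigl|2|C_v|-|C|\bigr|$. Let $\Delta(C)$ be this minimum. Ties may be broken arbitrarily.

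In the sums below, $C$ runs over the internal nodes of the resulting decision tree. The average number of queries is $\sum_C|C|/n$. Let $\mathsf h$ be the binary entropy function. The chain rule for entropy gives
$$\log n=\sum_C\frac{|C|}{n}\,\mathsf h\!\left(\frac12+\frac{\Delta(C)}{2|C|}\right).$$
This accounting is classical for weight-balanced trees [Ho]. Since $\mathsf h(p)\ge4p(1-p)$, the average cost is at most
$$\log n+\frac1n\sum_C\frac{\Delta(C)^2}{|C|}.\tag{5}$$

For each $C$, choose $v\in C$ with $|C_v|$ minimal subject to $|C_v|>|C|/2$, and *charge* $C$ to $v$. Every parent $p$ of $v$ has $|C_p|\le|C|/2$, where $C_p$ is empty if $p\notin C$. We need two facts.

First, $\Delta(C)\le\omega(v)$. Let $p$ be the parent with the most ancestors in $D$. The imbalances of $C_v$ and $C_p$ are both at least $\Delta(C)$. Their sum is $2(|C_v|-|C_p|)\le2\omega(v)$.

Second, each query multiplies $w(C)=|C|-1$ by at most $2/3$. If $|C\setminus C_v|\ge w(C)/3$, then both sides of the query $v$ have at least $w(C)/3$ elements. Otherwise $|C_v|-1>2w(C)/3$, and one of the at most two parents of $v$ has this property. The query of `git bisect` is at least as balanced.

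The states charged to $v$ all contain $v$, so they lie on one path of the decision tree. Since also $\Delta(C)\le w(C)$, each contributes at most
$$\min\{w(C),\ \omega(v)^2/w(C)\}$$
to the sum in (5). Along this path, the states with $w(C)\ge\omega(v)$ contribute at most $3\omega(v)$, by summing a geometric series. The same holds for the states with $w(C)<\omega(v)$. Summing over $v$ proves the first assertion.

### 6.2 Histories with $s$ strata

For a branch $\Gamma$, let $T_\Gamma$ be the set of commits on $\Gamma$ or on branches below it. Then $\sum_\Gamma|T_\Gamma|\le sn$. Any directed path entering $T_\Gamma$ passes through the branch immediately above $\Gamma$.

For $v\in\Gamma$ with predecessor $v^-$ on $\Gamma$, put $E(v)=\operatorname{anc}(v)\setminus\operatorname{anc}(v^-)$. If $v$ is first on $\Gamma$, put $E(v)=\operatorname{anc}(v)$.

Suppose that $v$ has a parent on a lower branch $\Gamma'$. A path from outside $T_{\Gamma'}$ to this parent meets $\Gamma$ before $v$. Hence
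$$E(v)\subseteq\{v\}\cup T_{\Gamma'}.\tag{6}$$

Commits with at most one parent have $\omega(v)=1$. So every $v\in\Gamma$ that is not a pull satisfies $\omega(v)\le|E(v)\cap T_\Gamma|$. These sets are disjoint as $v$ runs over $\Gamma$, so such commits contribute at most $|T_\Gamma|$ in total.

If $v\in\Gamma$ is a pull, let $z$ be its last ancestor on the branch above. Every ancestor of $v$ outside $T_\Gamma$ is an ancestor of $z$, and $z$ is an ancestor of a parent of $v$. Thus $\omega(v)\le|T_\Gamma|$. Altogether $\sum_v\omega(v)\le(r+1)sn$, which proves the second assertion.

For the last assertion, let $C$ be a state with a chain $v_1,\dots,v_l$ such that $C_{v_l}=C$. The blocks $C_{v_i}\setminus C_{v_{i-1}}$, with $C_{v_0}=\emptyset$, partition $C$. The alphabetic code of Gilbert and Moore [GM] locates the block $E$ containing the target with at most $\log(|C|/|E|)+2$ queries to the chain.

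Apply this first to the root branch. By (6), the block found is either a single commit, or a merge commit $v$ together with commits of $T_{\Gamma'}$ for one lower branch $\Gamma'$.

In the second case, repeat with the chain formed by the remaining commits of $\Gamma'$, followed by $v$. Any parent of these commits of $\Gamma'$ on the branch above precedes $v$, so it has already been eliminated along with its ancestors. The new block therefore has the same form, one stratum lower.

After at most $s$ stages, one commit remains. The costs telescope to at most $\log n+2s$. ∎
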